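\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ess}{\mathbf S}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\APL}{A_{PL}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}
\title{Higher Hochschild homology is a complete invariant\\ of complex homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\textbf{Abstract}
Dundas and Tenti showed that higher Hochschild homology can tell apart two spaces with equivalent suspensions. We determine exactly which spaces it tells apart in characteristic zero. Two spaces of finite type have higher Hochschild homology groups of the same dimensions for all finite dimensional commutative $\Q$-algebras if and only if their commutative cochain algebras are quasi-isomorphic over $\C$.
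}\end{quote}

A space $X$ and a commutative algebra $A$ determine a simplicial algebra $\bigotimes_XA$, whose homotopy groups are the higher Hochschild homology groups of Pirashvili \cite{Pi}. For smooth algebras \cite{DT} and for commutative Hopf algebras \cite{BRY} these groups depend only on the suspension of $X$. Dundas and Tenti \cite{DT} discovered that this fails in general: $\Q[t]/t^2$ gives groups of different dimensions for the torus and for $S^1\vee S^1\vee S^2$. Lindenstrauss and Richter \cite{LR} then studied stability systematically, and Hedenlund, Klanderman, Lindenstrauss, Richter and Zou \cite{HKLRZ} separated tori from bouquets of spheres using any $\Q[t]/t^m$, $m\geq2$, with reduced coefficients.

These examples raise the question of how much of a space its higher Hochschild homology groups remember. Truncated polynomial $\Q$-algebras see nothing beyond the cohomology ring, as we explain in Subsection~\ref{sec:complete}. On the other side, the rational cochain algebra is a known upper bound; see \cite{Pi}, and \cite{TW} for the effect of maps between suspensions.

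Theorem~\ref{theo:main} gives the exact answer: the groups remember the cochain algebra over $\C$, and nothing else. The theorem uses only the dimensions of the groups, and only ordinary finite dimensional algebras. It requires no map between the spaces, no naturality in the algebra and no hypothesis on fundamental groups. The consequence for smash powers of ring spectra is recorded in Section~\ref{sec:ess}.

\section{Higher Hochschild homology}

A \emph{space} is a nonempty simplicial set which is finite in each degree. Homology and unadorned tensor products are over $\Q$. A \emph{cdga} is a $\Z$-graded commutative differential graded $\Q$-algebra, graded homologically unless we say otherwise. We write $\APL(X)$ for Sullivan's cdga of polynomial forms \cite{Su}, and $P(F)=\sum_n\dim H_n(F)\,t^n$ for the Poincar\'e series of a complex $F$. The shift $F[1]$ raises degrees by one. Free graded commutative algebras are denoted by $\Sym$, or by $\Lambda$ when all generators are odd.

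For a cdga $C$, let $L_XC$ be the direct sum total complex of the normalization of $[q]\mapsto C^{\otimes X_q}$. It is a cdga under the shuffle product, and we write $\HH^X_*(C)$ for its homology. For an ordinary algebra $A$ this is $\pi_*\bigotimes_XA$.

The functor $L_X$ preserves quasi-isomorphisms and filtered colimits, and it models the tensor with $X$ in the $\infty$-category of cdgas \cite{GTZ}. In other words, it is left adjoint to the cotensor $D\mapsto D^X$, which has homology $H^*(X;H_*D)$ and satisfies $\Q^X\simeq\APL(X)$. In particular $L_X$ preserves tensor products and homotopy pushouts.

\subsection{Basic classes}\label{sec:classes}

Let $X$ be connected, let $H=H_*(X)$ and let $\bar H$ be the reduced homology. A choice of vertex makes $C$ a retract of $L_XC$, and we regard $H_*(C)$ as a subring of $\HH_*^X(C)$. If $c$ is a cycle of even degree, then
\begin{equation}\label{eq:loc}
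\HH^X_*(C[c^{-1}])\cong\HH_*^X(C)[c^{-1}].
\end{equation}
This follows by adjunction, since a class in $H_*(D^X)$ is invertible exactly when its restriction to the vertex is.

The unit of the adjunction is a ring map $H_*(C)\to H^*(X;\HH^X_*(C))$. Pairing the image of $a\in H_j(C)$ with $h\in H_i(X)$ gives a class
$$h\ang a\in\HH^X_{i+j}(C),$$
which is natural and bilinear, and equals $a$ when $h$ is the class $[*]$ of a point. If $\sum h'\otimes h''$ is the diagonal of $h$, then
\begin{equation}\label{eq:prod}
h\ang{ab}=\sum\pm\, h'\ang a\,h''\ang b.
\end{equation}
If $f$ is a polynomial in even classes and $|h|>0$, then Taylor's formula in $H^*(X;\HH^X_*(C))$ shows that
\begin{equation}\label{eq:taylor}
h\ang f\text{ lies in the ideal generated by the derivatives }\partial^\alpha f\text{ with }1\leq|\alpha|\leq|h|.
\end{equation}

\begin{ex}\label{ex:ci}
For a graded vector space $V$, the adjunction gives $L_X\Sym(V)\simeq\Sym(H\otimes V)$, with generators $h\ang v$ and zero differential.

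Let $A=\Q[z_1,\dots,z_p]/(f_1,\dots,f_q)$, where the $f_j$ form a regular sequence. Then $A$ is a homotopy pushout of polynomial algebras, so $L_XA$ is modeled by the free algebra on classes $h\ang{z_i}$ and $h\ang{e_j}$, with $|e_j|=1$ and $d(h\ang{e_j})=\pm h\ang{f_j}$. Dividing out the $[*]\ang{e_j}$ and the $f_j$ is a quasi-isomorphism onto
$$A\otimes\Sym\big(\bar H\otimes\Q\{z_1,\dots,z_p,e_1,\dots,e_q\}\big).$$
In particular, each $\HH_n^X(A)$ is a finitely generated $A$-module. If $d$ is the lowest degree in which $\bar H\neq0$, then $\HH^X_n(A)=0$ for $0<n<d$, and $\HH^X_d(A)\cong H_d\otimes\Omega^1_A$.
\end{ex}

\subsection{A complete invariant?}\label{sec:complete}

We say that $X$ and $Y$ have the same \emph{complex homotopy type} if $\APL(X)\otimes\C$ and $\APL(Y)\otimes\C$ are quasi-isomorphic cdgas over $\C$. The following formal observation limits what can be detected.

\begin{lemma}\label{lem:easy}
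If $X$ and $Y$ have the same complex homotopy type, then $L_XA\otimes\C\simeq L_YA\otimes\C$ as cdgas over $\C$, naturally in the commutative $\Q$-algebra $A$.
\end{lemma}
\begin{proof}
Let $D$ be a cdga over $\C$ with homology in degrees $0,\dots,n$. Since $X$ has finite type, $D^X\simeq(\APL(X)\otimes\C)\otimes_\C D$. Hence $D^X\simeq D^Y$, naturally in $D$. By adjunction and the Yoneda lemma, the Postnikov towers of $L_XA\otimes\C$ and $L_YA\otimes\C$ are naturally equivalent, and so are their limits.
\end{proof}

\begin{ex}\label{ex:forms}
The manifolds $S^2\times S^2$ and $\C P^2\#\C P^2$ are formal. Their cohomology rings are isomorphic over $\C$, but not over $\mathbb R$. So higher Hochschild homology groups of $\Q$-algebras determine neither the rational nor the real homotopy type.
\end{ex}

\begin{ex}\label{ex:massey}
The model in Example~\ref{ex:ci} depends only on the coalgebra $H_*(X)$. Let $X$ be obtained from $S^3\vee S^3$ by attaching an $8$-cell along the Whitehead product $[\iota_1,[\iota_1,\iota_2]]$, and let $Y=S^3\vee S^3\vee S^8$. Then $\Sigma X\simeq\Sigma Y$ and the cohomology rings agree, so no algebra as in Example~\ref{ex:ci} separates $X$ from $Y$. Their complex homotopy types differ, since $X$ has a nonzero Massey product.
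\end{ex}

\section{The detection theorem}

Call a commutative $\Q$-algebra \emph{small} if it is finite dimensional and local with residue field $\Q$.

\begin{theo}\label{theo:main}
For spaces $X$ and $Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bigotimes_XA$ and $\bigotimes_YA$ are equivalent simplicial abelian groups for every finite dimensional commutative $\Q$-algebra $A$.
\item[(b)] $X$ and $Y$ have the same complex homotopy type.
\item[(c)] $L_XA\otimes\C\simeq L_YA\otimes\C$ as cdgas over $\C$, naturally in the commutative $\Q$-algebra $A$.
\end{enumerate}
If $X$ and $Y$ are connected, it suffices in (a) to consider small algebras.
\end{theo}

Thus a space with a nonzero rational cup product in positive degrees, such as the torus, is separated from any given wedge of spheres by some finite dimensional algebra. The two spaces in Example~\ref{ex:massey} are separated as well.

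Condition (a) says precisely that $P(L_XA)=P(L_YA)$. So (c) implies (a), and (b) implies (c) by Lemma~\ref{lem:easy}. For the remaining implication we treat disconnected spaces in Subsection~\ref{sec:components}. Until then we assume:
\begin{equation}\tag{$*$}
X\text{ and }Y\text{ are connected, and }P(L_XA)=P(L_YA)\text{ for all small }A.
\end{equation}
The argument has three stages.
\begin{enumerate}
\item In Subsections~\ref{sec:koszul}--\ref{sec:constants} we extend the equality of Poincar\'e series to Koszul complexes, to modules over them, and to families of these over a polynomial ring.
\item In Subsections~\ref{sec:products} and~\ref{sec:all} we deduce that, for every cdga, suitable sums of products of the classes $h\ang a$ vanish in the same range of degrees for $X$ and for $Y$.
\item In Subsection~\ref{sec:det} we apply this to determinants formed from the cohomology of $X$, and construct the quasi-isomorphism.
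\end{enumerate}

\subsection{Koszul complexes}\label{sec:koszul}

\begin{lemma}\label{lem:betti}
$X$ and $Y$ have the same Betti numbers.
\end{lemma}
\begin{proof}
For $A=\Q[s]/s^a$, the model of Example~\ref{ex:ci} is $A\otimes\Sym(\bar H\oplus\bar H[1])$. By \eqref{eq:taylor}, its differential in degrees $\leq n+1$ has entries in $s^{a-n}A$, and so has rank bounded independently of $a$. Hence $\dim\HH_n^X(A)/a$ tends to $\dim\Sym(\bar H\oplus\bar H[1])_n$. These numbers determine the Betti numbers recursively.
\end{proof}

If $X$ and $Y$ are rationally acyclic, then (b) holds. From now on we assume they are not, and let $d$ be the lowest degree of nonzero reduced homology.

For a sequence $x=(x_1,\dots,x_r)$ of cycles of degree $0$ in a cdga $C$, let $K(x;C)=C\otimes\Lambda(e_1,\dots,e_r)$ with $de_i=x_i$. A \emph{Koszul complex over} a small algebra $B$ is a cdga $K(x;B)$ with the $x_i$ in the maximal ideal.

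\begin{lemma}\label{lem:koszul}
If $K$ is a Koszul complex over a small algebra, then $P(L_XK)=P(L_YK)$.
\end{lemma}
\begin{proof}
We use induction on $r$, for all small $B$ at once. Put $C=K(x_1,\dots,x_{r-1};B)$ and $x=x_r$, so that $K=K(x;C)$. Let $O$ be either $\Q[s]$ or $O_a=\Q[s^2,s^a]$ with $a\geq3$ odd. For even $\mu>0$, the map $x\mapsto s^\mu$ makes $O$ finite and free over $\Q[x]$. Then $B\otimes_{\Q[x]}O$ is small, so the induction hypothesis applies to $C\otimes_{\Q[x]}O$.

Let $\kappa_i^X(a)$ be the dimension of the kernel of $\HH_i^X(O_a)\to\HH_i^X(\Q[s^{\pm1}])$. We claim that, for fixed $n$ and for $\mu$ large compared with $a$,
\begin{equation}\label{eq:asym}
\dim\HH_n^X(C\otimes_{\Q[x]}O_a)-\dim\HH_n^X(C\otimes_{\Q[x]}\Q[s])
\approx\sum_{i\leq n}\kappa_i^X(a)\dim\HH^X_{n-i}(K),
\end{equation}
where $\approx$ means that the difference is bounded independently of $a$ and $\mu$.

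Give $s$ weight $1$, and put $R=L_X\Q[x]$ and $T=L_X\Q[s^{\pm1}]$. By \eqref{eq:loc}, every weight piece $T_w$ has homology $\Sym(\bar H)$. Each $\HH_i^X(O)$ is a finitely generated graded $O$-module, so it agrees with its localization in large weights. Choose $\mu$ so that $(L_XO)_w\to T_w$ is an isomorphism on $H_{\leq n+2}$ for all $w\geq\mu$ and both choices of $O$.

We have $L_X(C\otimes_{\Q[x]}O)\simeq L_XC\Lot_RL_XO$. The weights of $R$ are multiples of $\mu$, so the $R$-module $L_XO$ is the sum of the submodules $\bigoplus_{j\geq0}(L_XO)_{w+j\mu}$ for $0\leq w<\mu$. Put $T^{(w)}=\bigoplus_{j\geq0}T_{w+j\mu}$. Multiplication by $s$ shows that all the $R$-modules $T^{(w)}$, $w\in\Z$, are isomorphic.

A map of $R$-modules whose cone has no homology in degrees $\leq n+1$ induces an isomorphism on $H_n(L_XC\Lot_R-)$. By the choice of $\mu$, we may therefore replace the $w$th summand of $L_XO$ by the homotopy pullback of
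$$(L_XO)_w\longrightarrow T_w\longleftarrow T^{(w)}.$$
The ring $R$ acts on the two left terms through its weight zero part $\Q$. So the left map is equivalent to the map it induces on homology. If that map has kernel $J_w$ and image $I_w$, the pullback is
$$J_w\oplus F_w,\qquad F_w=\operatorname{hofib}\big(T^{(w)}\to H_*(T_w)/I_w\big).$$
Since $L_XC\Lot_R\Q\simeq L_XK$, the summands $J_w$ contribute the right side of \eqref{eq:asym} when $O=O_a$. They are zero when $O=\Q[s]$.

The contribution of $F_w$ equals that of $T^{(0)}$ in two cases: when $I_w$ is everything in degrees $\leq n+1$, and when $I_w=0$, since then $F_w\simeq T^{(w+\mu)}$. In any case the two contributions differ by at most the dimension of $\HH^X_*(K)\otimes\Sym(\bar H)$ in degrees $n$ and $n+1$.

For $O=\Q[s]$ the first case holds when $w\geq n+1$. For $O=O_a$, note that $h\ang{s^2}$ is $2s\,h\ang s$ plus decomposables when $|h|>0$. Hence $\Q[s^{\pm2}]\subset\Q[s^{\pm1}]$ induces an isomorphism on $\HH^X_*$ in even weights. Using $\Q[s^2]\subset O_a$, we find that the first case holds for even $w\geq2n+2$. Multiplying by $s^a$, it holds for odd $w\geq a+2n+2$. For odd $w<a$ we have $(L_XO_a)_w=0$, so the second case holds. At most $2n+2$ values of $w$ remain, and \eqref{eq:asym} follows.

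The left side of \eqref{eq:asym} is the same for $X$ and $Y$. First apply this with $C=\Q$ and $x=0$. Then $K=\Lambda(e)$ is free, so $P(L_XK)=P(L_YK)$ by Lemma~\ref{lem:betti}, and this series has constant term $1$. Induction on $i$ gives $\kappa_i^X(a)\approx\kappa_i^Y(a)$.

By Example~\ref{ex:ci}, $\kappa^X_i(a)=0$ for $i<d$, and $\kappa_d^X(a)$ is at least the dimension of the torsion in $\Omega^1_{O_a}$. With $z=s^2$ and $v=s^a$, this module has generators $dz,dv$ and one relation, of weight $2a$. The torsion elements $z^j(2z\,dv-av\,dz)$ are therefore nonzero for $2j+2<a$, and they have distinct weights. So $\kappa_d^X(a)\to\infty$ as $a\to\infty$.

Return to the given $K$, and suppose $m$ is the first degree in which its two Poincar\'e series differ. Then \eqref{eq:asym} with $n=m+d$ gives
$$\kappa_d^X(a)\big(\dim\HH_m^X(K)-\dim\HH_m^Y(K)\big)\approx0,$$
which is a contradiction.
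\end{proof}

\subsection{Square zero extensions}

For a dg module $N$ over a cdga $C$, let $C\ltimes N$ be the split square zero extension. Give $N$ weight one, and let $D_X(C;N)$ be the weight one part of $L_X(C\ltimes N)$. This is a dg functor of $N$, so it preserves sums, shifts and cones.

\begin{lemma}\label{lem:module}
Let $K$ be a Koszul complex over a small algebra $B$, and let $N$ be a complex of $B$-modules of finite total dimension. Then
$$P(D_X(K;K\otimes_BN))=P(D_Y(K;K\otimes_BN)).$$
\end{lemma}
\begin{proof}
We may assume that $N$ lies in degrees $0,\dots,\ell$, and we use induction on $\ell$. Let $N^\flat=\bigoplus_jN_j$, placed in degree zero. For $1\leq j\leq\ell$, let $z_j$ act on $N^\flat$ as the differential on $N_j$ and as zero on the other summands. All products $z_iz_j$ vanish, so $N^\flat$ is a module over $B[z_1,\dots,z_\ell]$.

Let $N'$ be the Koszul complex of $z_1,\dots,z_\ell$ on $N^\flat$. It has a copy of $N_j$ for each pair $(j,T)$ with $T\subseteq\{1,\dots,\ell\}$. The differential maps this copy to the one indexed by $(j-1,T\setminus\{j\})$ if $j\in T$, and is zero on it otherwise. So $N'$ is a direct sum of shifted segments of $N$, and exactly one of these segments is all of $N$. By induction it suffices to prove the lemma for $N'$. Put $N''=K\otimes_BN'$.

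For a vector space $U$ in degree $1$ and a nonnegatively graded vector space $V$, both finite dimensional, put
$$C(U,V)=(K\otimes\Lambda(U))\ltimes(N''\otimes V),$$
where $U$ acts by zero on the module. Fix $n$. In degrees $\leq n+1$, the complex $L_XC(U,V)$ is a finite sum of subquotients of tensor products of $U,V_0,\dots,V_{n+1}$. So its $n$th homology is a finite sum of products of Schur functors, and
$$\dim\HH_n^X(C(U,V))-\dim\HH_n^Y(C(U,V))$$
is a polynomial $\pi$ in the dimensions of these vector spaces. We show that $\pi=0$.

Let $p>n+1$, and let $W$ be a finite dimensional module over $\Q[z_{\ell+1},\dots,z_{\ell+p}]$ on which the variables act nilpotently. Choose $a\geq2$ so that every $z_i^{a-1}$ kills $N^\flat\otimes W$. The algebra
$$A=\big(B[z_1,\dots,z_{\ell+p}]/(z_1^a,\dots,z_{\ell+p}^a)\big)\ltimes(N^\flat\otimes W)$$
is small. The cycles $z_i^{a-1}e_i$ generate a quasi-isomorphic exterior subalgebra of the Koszul complex of the $z_i$ on $\Q[z]/(z_i^a)$, and they act by zero on the Koszul complex of $N^\flat\otimes W$. So if $K=K(x;B)$, then $K(x,z;A)\simeq C(U,V)$, where $\dim U=\ell+p$ and $V=\Tor_*^{\Q[z_{\ell+1},\dots,z_{\ell+p}]}(W,\Q)$. By Lemma~\ref{lem:koszul}, $\pi$ vanishes at these dimensions.

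For fixed $p$, the vectors $(\dim V_0,\dots,\dim V_{n+1})$ so obtained are closed under addition. They also span $\Q^{n+2}$. Indeed, the quotient $W$ of the polynomial ring by the $j$th power of the ideal of variables has a pure resolution, with Betti numbers \cite{HK}
$$\dim V_0=1,\qquad \dim V_i=\frac{1}{(i-1)!\,(p-i)!}\prod_{1\leq l\leq p,\ l\neq i}(j+l-1)\quad(1\leq i\leq p).$$
For $0\leq i\leq n+1$ these polynomials in $j$ are linearly independent, as one sees by evaluating at $j=1-p$ and then at $j=0,-1,\dots,-n$. Hence the vectors are Zariski dense. Since this holds for all large $p$, we get $\pi=0$.

Finally take $U=0$ and $V=\Q[2k]$. In degrees below $4k$, the complex $L_XC(U,V)$ is $L_XK\oplus D_X(K;N'')[2k]$. Letting $k$ grow and using Lemma~\ref{lem:koszul} gives the result.
\end{proof}

\subsection{Nilpotent constants}\label{sec:constants}

Next we make some of the variables behave as scalars. For this we use nonzero nilpotent elements whose derivatives vanish. An element of this kind, to first order, underlies Gabber's nonreduced formally unramified algebra \cite{MS}. We need a version of higher order.

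\begin{lemma}\label{lem:gabber}
For each $n\geq1$ there is a small algebra $G$ with an element $g\neq0$ such that $g^2=0$, and $h\ang g=0$ for every connected space $Z$ and every $h\in H_i(Z)$ with $0<i\leq n$.
\end{lemma}
\begin{proof}
Put $r=n(n+1)$ and $\gamma_i=(n+1)\cdot(i,\,r^{n+1}-i^{n+1})\in\mathbb N^2$ for $0\leq i\leq r$. If $p$ is a nonzero polynomial of degree $\leq n$ in two variables, then $p(\gamma_i)$ is a polynomial in $i$ of degree $\leq r$. It is nonzero, because distinct monomials of $p$ give distinct degrees in $i$. So $p$ does not vanish at all the $\gamma_i$. Consequently there are $c_i\in\Q$ with $\sum_ic_ip(\gamma_i)=p(0)$ for all $p$ of degree $\leq n$.

Let $f=\sum_iz^{\gamma_i}\in\Q[z_1,z_2]$. Let $\lambda$ be the linear form sending $z^{\gamma_i}$ to $c_i$ and all other monomials to zero, so that $\lambda(f)=1$. Let $1\leq|\alpha|\leq n$. For $i\neq j$, one coordinate of $\gamma_j-\gamma_i$ is less than $-n$, so $\lambda(z^\beta\partial^\alpha f)=0$ for $\beta\neq\alpha$. Also $z^\alpha\partial^\alpha z^\gamma=p(\gamma)z^\gamma$ for a polynomial $p$ of degree $|\alpha|$ with $p(0)=0$, so $\lambda(z^\alpha\partial^\alpha f)=0$.

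Thus $f$ is nonzero modulo these derivatives and a high power of $(z_1,z_2)$. Being nilpotent there, it stays nonzero when we also divide by $f^2$. Let $G$ be the resulting quotient, let $g$ be the image of $f$, and apply \eqref{eq:taylor}.
\end{proof}

Let $S=\Q[y_1,\dots,y_q]$ and let $B$ be small. Let $C=K(x;B\otimes S)$, where the $x_i$ lie in the ideal generated by the $y_l$ and the maximal ideal of $B$. Let $N$ be a bounded complex of $B\otimes S$-modules which are free of finite rank over $S$. Put
$$E=C\ltimes(C\otimes_{B\otimes S}N),$$
and let $F_X(N)$ be the weight one part of $L_X^SE$. The superscript means that the tensor powers of $E$ are formed over $S$. Then $F_X$ is an $S$-linear dg functor. Its values are bounded below complexes of finitely generated free $S$-modules.

\begin{lemma}\label{lem:relative}
If each $y_l^2$ is null-homotopic on $N$, as a map of $B\otimes S$-complexes, then $F_X(N)$ and $F_Y(N)$ have finite dimensional homology groups and $P(F_X(N))=P(F_Y(N))$.
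\end{lemma}
\begin{proof}
The homology groups are finitely generated over $S/(y_1^2,\dots,y_q^2)$, hence finite dimensional. Shift $N$ into nonnegative degrees. Fix $n\geq1$ and take $(G,g)$ from Lemma~\ref{lem:gabber}. Let each of $(G_1,g_1),\dots,(G_q,g_q)$ be either $(G,g)$ or $(\Q,0)$, and make $\mathbf G=\bigotimes_lG_l$ an $S$-algebra by $y_l\mapsto g_l$. Denoting weight one parts by a subscript, we claim that
\begin{equation}\label{eq:base}
P\big(L_X(E\otimes_S\mathbf G)_1\big)\equiv P\Big(F_X(N)\Lot_S\bigotimes_lL_XG_l\Big)\pmod{t^n}.
\end{equation}
Replacing $X$ by its $n$-skeleton changes neither side modulo $t^n$, so assume $\dim X\leq n$. The cdga $L_XS$ is equivalent to the free one on the classes $h\ang{y_l}$, and those with $|h|>0$ map to zero in $\HH_*^X(\mathbf G)$. Hence $L_XS\to L_X\mathbf G$ is homotopic, as a map of cdgas, to the composite $L_XS\to S\to\mathbf G\to L_X\mathbf G$. Since $E$ is a bounded complex of free $S$-modules,
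$$L_X(E\otimes_S\mathbf G)\simeq L_XE\Lot_{L_XS}L_X\mathbf G\simeq\big(L_XE\Lot_{L_XS}S\big)\Lot_SL_X\mathbf G\simeq L_X^SE\Lot_SL_X\mathbf G.$$
These equivalences respect weights, which proves \eqref{eq:base}.

The left side of \eqref{eq:base} is the same for $X$ and $Y$, by Lemma~\ref{lem:module} for the small algebra $B\otimes\mathbf G$. From now on we work modulo $t^n$.

As a complex over the principal ideal domain $\Q[y]$, with $y$ acting as $g$, the complex $L_XG$ is equivalent to its homology. It is therefore a sum of shifts of $\Q$ and $\Q[y]/y^2$. Let $a_X(t)$ and $b_X(t)$ count these summands. We have $b_X(0)>0$ because $g\neq0$, and $a_X+2b_X=P(L_XG)$. In the case $q=1$, $B=\Q$, $C=S$, $N=K(y;S)$ and $\mathbf G=G$, the right side of \eqref{eq:base} is $P(H_*X)(1+t)(a_X+b_X)$. By $(*)$ and Lemma~\ref{lem:betti}, it follows that $a_X\equiv a_Y$ and $b_X\equiv b_Y$.

For $U\subseteq\{1,\dots,q\}$, let $f_X(U)$ be the Poincar\'e series of $F_X(N)\otimes_SS/I_U$, where $I_U$ is generated by the $y_l^2$ with $l\in U$ and the $y_l$ with $l\notin U$. If $G_l=G$ exactly for $l\in U$, the right side of \eqref{eq:base} is
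$$\sum_{U'\subseteq U}a_X^{|U\setminus U'|}\,b_X^{|U'|}\,f_X(U').$$
Since $b_X$ is invertible in $\Q[[t]]$, induction on $|U|$ gives $f_X(U)\equiv f_Y(U)$. The $y_l^2$ are $S$-linearly null-homotopic on $F_X(N)$, so $f_X(\{1,\dots,q\})=(1+t)^qP(F_X(N))$. As $n$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Vanishing of products}\label{sec:products}

Let $C$ be a cdga and let $\tau\in H_{d_1}(C)\otimes\dots\otimes H_{d_m}(C)$. Define
$$\varphi_\tau^X\colon H_*(X)^{\otimes m}\to\HH_*^X(C)$$
to be linear in $\tau$, with
$$\varphi^X_{a_1\otimes\dots\otimes a_m}(h_1\otimes\dots\otimes h_m)=h_1\ang{a_1}\cdots h_m\ang{a_m}.$$
Let $\nu_X(\tau)\in\mathbb N\cup\{\infty\}$ be the lowest degree of $H_*(X)^{\otimes m}$ in which $\varphi^X_\tau$ is nonzero. Applying a map of cdgas to $\tau$ cannot decrease $\nu_X$. Each tensor factor of $\tau$ has a fixed degree, so the Koszul signs below depend only on the degrees of the homology classes of $X$. They are the same for all summands of $\tau$.

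\begin{lemma}\label{lem:nuK}
Let $K$ be a Koszul complex over a small algebra $B$ and let $\tau\in B^{\otimes m}$. Let $\xi$ be a cycle of even degree in a complex $N$ of $B$-modules of finite total dimension. Then $\nu_X(\tau\otimes\xi)=\nu_Y(\tau\otimes\xi)$, both being computed in $K\ltimes(K\otimes_BN)$.
\end{lemma}
\begin{proof}
Write $\tau=\sum\tau^{i_1\dots i_m}v_{i_1}\otimes\dots\otimes v_{i_m}$ in a basis $(v_i)$ of $B$. Let $S$ be polynomial on variables $y_{ij}$, where $1\leq j\leq m$, and put
$$C=K\otimes S\otimes\Lambda(e_1,\dots,e_m),\qquad de_j=\sum_iy_{ij}v_i.$$
Let $\Pi=S\otimes\Lambda(f_{ij})$, with $df_{ij}=y_{ij}$, be the Koszul resolution of $\Q$. The operator
$$\Theta=\sum\tau^{i_1\dots i_m}\frac{\partial}{\partial f_{i_11}}\cdots\frac{\partial}{\partial f_{i_mm}}$$
is an $S$-linear chain map $\Pi\to\Pi$ of degree $-m$. Consider $\xi\otimes\Theta\colon B\otimes\Pi\to N\otimes\Pi$. Each $y_{ij}$ is null-homotopic on the source and the target, so its square is null-homotopic on the cone. Lemma~\ref{lem:relative} applies to all three complexes. By the long exact sequence, the induced map
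$$\Psi_X\colon H_*F_X(B\otimes\Pi)\to H_*F_X(N\otimes\Pi)$$
has the same rank as $\Psi_Y$ in every degree.

To compute $\Psi_X$, use the cycles $e_j'=e_j-\sum_if_{ij}v_i$. They identify $C\otimes_S\Pi$ with $K\otimes\Lambda(e')\otimes\Pi$ as a cdga over $\Pi$. Tensor powers commute with base change from $S$ to $\Pi$, so
$$F_X(N\otimes\Pi)\cong L_X\big((K\ltimes(K\otimes_BN))\otimes\Lambda(e')\big)_1\otimes\Pi.$$
The first tensor factor is a quasi-isomorphic subcomplex. On it, $\partial/\partial f_{ij}$ acts as the derivation induced by $-v_i\,\partial/\partial e_j'$. Therefore
$$H_*F_X(N\otimes\Pi)\cong H_*D_X(K;K\otimes_BN)\otimes\Sym\big(H_*(X)\otimes\Q\{e_1',\dots,e_m'\}\big),$$
and $\partial/\partial f_{ij}$ acts as the derivation which kills the first factor and sends $h\ang{e_l'}$ to $\pm\delta_{jl}\,h\ang{v_i}$.

When $N=B$ the square zero extension is $K\otimes\Q[\epsilon]/\epsilon^2$. So the source of $\Psi_X$ is spanned by products of a class in $\HH^X_*(K)$, one class $h_0\ang\epsilon$, and any number of classes $h\ang{e_j'}$. We have
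$$\Psi_X\big(h_1\ang{e_1'}\cdots h_m\ang{e_m'}\,h_0\ang\epsilon\big)=\pm\,\varphi^X_{\tau\otimes\xi}(h_1\otimes\dots\otimes h_m\otimes h_0).$$
By the Leibniz rule, $\Psi_X$ sends any spanning product of degree $k$ to a sum of multiples of values of $\varphi^X_{\tau\otimes\xi}$ on tensors of degree $\leq k-m$. Hence the lowest degree in which $\Psi_X$ is nonzero is $\nu_X(\tau\otimes\xi)+m$. The same holds for $Y$.
\end{proof}

\subsection{Arbitrary differential graded algebras}\label{sec:all}

We now approximate an arbitrary cdga by Koszul complexes, using a cubical variant of the Dold--Kan construction.

\begin{lemma}\label{lem:nu}
For every cdga $M$ and every $\tau\in H_{d_1}(M)\otimes\dots\otimes H_{d_m}(M)$ we have $\nu_X(\tau)=\nu_Y(\tau)$.
\end{lemma}
\begin{proof}
We may assume $H_*(M)\neq0$. By symmetry it suffices to assume that $\nu_Y(\tau)>\delta$ for an integer $\delta\geq0$, and to prove that $\nu_X(\tau)>\delta$.

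\emph{Step 1: moving $\tau$ to degree zero.}
Adjoin free odd cycles to $M$. Choose nonconstant monomials $\gamma_1,\dots,\gamma_m$ in disjoint sets of these, with $|\gamma_j|=-d_j$. Let $\tau'$ be obtained by multiplying the $j$th factor of $\tau$ by $\gamma_j$. By \eqref{eq:prod}, $\varphi_{\tau'}$ vanishes below degree $\nu(\tau)$, and in that degree $\varphi_{\tau'}(h)=\pm\varphi_\tau(h)\gamma_1\cdots\gamma_m$. The K\"unneth formula gives $\nu(\tau')=\nu(\tau)$ for both spaces.

So we may assume that $\tau$ is represented in $E_0^{\otimes m}$, where $E_0\subseteq M$ is generated by finitely many cycles of degree zero and square zero. In particular $E_0$ is small.

\emph{Step 2: a Rees algebra.}
For $w\geq1$ let $E_w\subseteq M$ be the subcomplex consisting of everything in degrees $-2w<i\leq2w$, together with the cycles of degree $-2w$. Then $E_wE_{w'}\subseteq E_{w+w'}$. With $u$ a variable of degree $2$, the sum $E=\bigoplus_{w\geq0}E_wu^w$ is a sub-cdga of $M[u]$, and $E[u^{-1}]=M[u^{\pm1}]$.

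By \eqref{eq:loc} there is an $a$ such that $\varphi^Y_\tau(h)u^a=0$ in $\HH^Y_*(E)$ whenever $|h|\leq\delta$. Fix $r>a+\delta$. By \eqref{eq:taylor},
\begin{equation}\label{eq:dies}
\varphi_\tau^Y(h)\cdot h_0\ang{u^r}=0\ \text{ in }\HH^Y_*(E)\qquad\text{whenever }|h|\leq\delta\text{ and }|h_0|\leq\delta.
\end{equation}

\emph{Step 3: an ordinary algebra.}
Let $J$ be the complex of $\Q[x]$-modules $\Q[x]/x^2\twoheadrightarrow\Q$, in degrees $0$ and $-1$. Grade it by giving $x$ weight one. Its homology is spanned by $x$. Put
$$\Gamma_0=(\Q[x]/x^2)^{\otimes4},\qquad I=J^{\otimes4}[2],\qquad\Gamma=\Gamma_0\ltimes I,$$
and let $\eta=x^{\otimes4}\in I$, a cycle of degree $2$. For $T\subseteq\{1,\dots,r\}$, let $\eta_T\in\Gamma^{\otimes r}$ be the product of the copies $\eta_i$ of $\eta$ with $i\in T$. Consider the sub-cdga
$$N=\bigoplus_{T\subseteq\{1,\dots,r\}}E_{|T|}\otimes I^{\otimes T}\otimes\Gamma_0^{\otimes T^c}\ \subseteq\ M\otimes\Gamma^{\otimes r},$$
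and let $B$ be its algebra of cycles of degree zero. Then $B$ contains $E_0$ and the sequence $\mathbf x$ of all $4r$ variables $x$. It is an extension of $\Q$ by a nilpotent ideal, so it is a filtered union of small algebras.

Grade $K(\mathbf x;B)\subseteq K(\mathbf x;N)$ by $T$ and by the weights of the $4r$ variables, giving each Koszul generator the weight of its boundary. For each $T$, take the part having weight one in the $4|T|$ variables belonging to $T$ and weight zero in the others. The sums of these parts over all $T$ are sub-cdgas $K(\mathbf x;B)'$ and $K(\mathbf x;N)'$. We claim that the inclusion
\begin{equation}\label{eq:DK}
K(\mathbf x;B)'\subseteq K(\mathbf x;N)'
\end{equation}
is a quasi-isomorphism.

Fix $T$, and put $q=4|T|$ and $D=E_{|T|}[2|T|]\otimes J^{\otimes q}$. On the summand for $T$, the map \eqref{eq:DK} is the weight $(1,\dots,1)$ part of the map of Koszul complexes induced by $Z_0D\subseteq D$, where $Z_0$ denotes the cycles of degree zero. The complex $E_{|T|}[2|T|]$ lies in degrees $0,\dots,q$. So $D$ has no homology in negative degrees, and we may replace it by its subcomplex $Z_0D\oplus D_1\oplus D_2\oplus\cdots$.

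For $n\geq1$, the module $D_n$ is a sum of tensor products in which at least one of the $q$ factors from $J$ is $\Q[x]/x^2$, since otherwise the degree would be at most $0$. The Koszul homology of $\Q[x]/x^2$ lies in weights $0$ and $2$. So the Koszul complex of $D_n$ is acyclic in weight $(1,\dots,1)$, and the claim follows.

There is a map of cdgas $E\to K(\mathbf x;N)'$ given by $eu^w\mapsto e(\eta_1+\dots+\eta_r)^w$. By the claim it determines a morphism $E\to K(\mathbf x;B)$ in the homotopy category of cdgas. On homology this morphism sends each element of $E_0$ to its own class. It sends $u^r/r!$ to a class $c$ whose image in $H_*K(\mathbf x;N)$ is represented by $\xi=\eta_{\{1,\dots,r\}}\in N$.

\emph{Step 4: passing from $Y$ to $X$.}
By \eqref{eq:dies} and \eqref{eq:prod}, we have $\nu_Y(\tau\otimes c\epsilon)>\delta$ in $K(\mathbf x;B)\otimes\Q[\epsilon]/\epsilon^2$. This cdga maps to $K(\mathbf x;B)\ltimes K(\mathbf x;N)$, taking $c\epsilon$ to the class of $\xi$ in the second summand. So $\nu_Y(\tau\otimes\xi)>\delta$ there.

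This statement asserts the vanishing of finitely many homology classes. It therefore holds already in $K(\mathbf x;B_1)\ltimes K(\mathbf x;N_1)$, for some small $B_1\subseteq B$ containing $E_0$ and $\mathbf x$, and some finite dimensional $B_1$-subcomplex $N_1\subseteq N$ containing $\xi$. Lemma~\ref{lem:nuK} gives $\nu_X(\tau\otimes\xi)>\delta$ in this cdga.

Map it to $M\otimes M'$, where $M'=K(\mathbf x;\Gamma^{\otimes r})\otimes\Q[\epsilon]/\epsilon^2$, by multiplying the second summand by $\epsilon$. Taking $h_0=[*]$, we obtain
$$\varphi_\tau^X(h)\otimes[\xi\epsilon]=0\ \text{ in }\HH_*^X(M)\otimes\HH_*^X(M')\qquad\text{for }|h|\leq\delta.$$
The element $x\in J$ is not a boundary in the Koszul complex of $J$. Hence $[\xi\epsilon]\neq0$ in $H_*(M')\subseteq\HH^X_*(M')$, by the K\"unneth formula. So $\varphi^X_\tau(h)=0$ for $|h|\leq\delta$.
\end{proof}

\subsection{Determinants and the quasi-isomorphism}\label{sec:det}

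In this subsection cdgas are graded cohomologically, and $u$ and $v$ are variables of degree $2$. Put $M=\APL(X)[v]$. By Lemma~\ref{lem:betti}, for $Z=X$ and for $Z=Y$ the vector spaces
$$H^j(M)\qquad\text{and}\qquad H_j(Z)\oplus H_{j-2}(Z)\oplus H_{j-4}(Z)\oplus\cdots$$
have the same dimension $p_j$. For $j\geq1$ choose a basis $(w_b)$ of the first and a homogeneous basis $(h_a)$ of the second. The classes $h_a\ang{w_b}$ have even degree, and we define
$$\Delta_j^Z=\det\big(h_a\ang{w_b}\big)\in\HH^Z_*(M).$$
An empty determinant is $1$. We also put $\Delta_0^Z=v$.

\begin{lemma}\label{lem:nonnil}
No product $\Delta_0^Y\Delta_1^Y\cdots\Delta_k^Y$ is nilpotent.
\end{lemma}
\begin{proof}
Put $\tau_0=v$ and $\delta_0=0$. For $j\geq1$ put
$$\tau_j=\sum_{\sigma\in\Sigma_{p_j}}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(p_j)},\qquad\delta_j=\sum_a|h_a|.$$
Evaluate $\varphi^Z_{\tau_j}$, $j\geq1$, on a tensor of homogeneous classes. If one of them has degree of parity different from $j$, the value lies in the ideal generated by the odd elements, so it is nilpotent. Otherwise the value is a determinant, and vanishes unless the classes are linearly independent. In that case their total degree is at least $\delta_j$, and if it equals $\delta_j$, the value is a scalar multiple of $\Delta^Z_j$.

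Let $\tau=\tau_0\otimes\dots\otimes\tau_k$, $\delta=\delta_0+\dots+\delta_k$ and $\Delta^Z=\Delta_0^Z\cdots\Delta_k^Z$. It follows that every value of $\varphi_\tau^Z$ on a tensor of homogeneous classes of total degree $\leq\delta$ is either nilpotent or a multiple of $\Delta^Z$. Moreover, $\Delta^Z$ is itself a value in degree $\delta$.

There is a tautological map $M\to\Q[u^{\pm1}]^X$ with $v\mapsto u$. Its adjoint sends every $\Delta_j^X$ to a unit. So $\Delta^X$ is not nilpotent, and $\nu_X(\tau^{\otimes n})\leq n\delta$ for all $n$.

Suppose $\Delta^Y$ is nilpotent. The values of $\varphi_\tau^Y$ in degrees $\leq\delta$ then generate an ideal with finitely many homogeneous nilpotent generators, so some power of it, say the $c$th, is zero. A nonzero product of $n$ values of $\varphi^Y_\tau$ therefore has at least $n-c$ factors coming from degrees $\geq\delta+1$. Thus $\nu_Y(\tau^{\otimes n})\geq(n-c)(\delta+1)$. For large $n$ this contradicts Lemma~\ref{lem:nu}.
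\end{proof}

The next step is an elementary rational form of the Nullstellensatz for commutative ring spectra; compare \cite{BSY}.

\begin{lemma}\label{lem:point}
There is a map of cdgas $L_YM\to\C[u^{\pm1}]$ sending every $\Delta_j^Y$ to a unit.
\end{lemma}
\begin{proof}
Let $E$ be obtained from $L_YM$ by inverting cycles representing all the $\Delta_j^Y$. By Lemma~\ref{lem:nonnil}, $H^*(E)\neq0$. Let $I$ be the ideal generated by the odd elements of $E$ and their differentials.

Suppose $1\in I$. Then $1\equiv\sum a_i\,db_i$ modulo the ideal generated by the odd elements, with $a_i$ even and $b_i$ odd. That ideal is nil, so $d(\sum a_ib_i)$ is a unit. Its inverse is a cycle, and hence $1$ is a boundary. This is a contradiction.

So $E/I$ is a nonzero evenly graded ring with zero differential. Its quotient by a maximal homogeneous ideal is a field $F$ in degree zero, or a Laurent polynomial ring over such a field on a generator of even degree. The cardinality of $F$ is at most that of the continuum, so $F$ embeds in $\C$. The quotient therefore maps to $\C[u^{\pm1}]$.
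\end{proof}

By adjunction we get a morphism $\psi\colon M\otimes\C\to\C[u^{\pm1}]^Y$ of cdgas over $\C$. Suppressing powers of $u$, it induces maps
$$\psi\colon H^j(M\otimes\C)\to\prod_{i\equiv j\ (2)}H^i(Y;\C).$$
Let $\rho_j$ be the composite with the projection to the factors with $i\leq j$. For $j\geq1$, the determinant of $\rho_j$ is the image of $\Delta_j^Y$ up to sign, so $\rho_j$ is an isomorphism. For $j\leq0$ it is trivially one. Since $\Delta_0^Y$ maps to a unit, $\psi(v)$ has a nonzero component in $H^0(Y;\C)$.

It remains to recover the grading. We do so by intersecting two opposed filtrations, as in Hodge theory \cite{De}. Let $W$ be the homotopy pullback of the diagram of cdgas over $\C$
$$M\otimes\C\xrightarrow{\ \psi\ }\C[u^{\pm1}]^Y\longleftarrow\C[u^{-1}]^Y.$$
On $H^j$, the right map is the inclusion of the factors with $i\geq j$. Since all $\rho_j$ are surjective, the Mayer--Vietoris sequence gives
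$$H^j(W)=\{w\in H^j(M\otimes\C):\psi(w)\text{ has no components of degree }<j\}.$$
Setting $v=0$ on the left and $u^{-1}=0$ on the right gives morphisms
\begin{equation}\label{eq:zigzag}
\APL(X)\otimes\C\longleftarrow W\longrightarrow\C^Y\simeq\APL(Y)\otimes\C.
\end{equation}
The right one is a quasi-isomorphism, because each $\rho_j$ is bijective.

An element in the kernel of the left one on $H^j$ has the form $vw'$ with $w'\in H^{j-2}(M\otimes\C)$. If $w'\neq0$, the lowest nonzero component of $\psi(w')$ has degree at most $j-2$, since $\rho_{j-2}$ is injective. The same is then true of $\psi(v)\psi(w')$, which contradicts $vw'\in H^j(W)$. So the left morphism is injective on cohomology, and it is bijective by Lemma~\ref{lem:betti}.

Thus \eqref{eq:zigzag} is a zigzag of quasi-isomorphisms, and $(*)$ implies (b).

\subsection{Several components}\label{sec:components}

We now drop $(*)$, and let $X$ and $Y$ be any spaces satisfying (a). They have finitely many components $X_c$ and $Y_{c'}$. For connected $Z$, applying \eqref{eq:loc} to idempotents shows that $\HH^Z_*$ preserves finite products. So if $A_1,\dots,A_r$ are small and $A=\Q^{n_0}\times A_1^{n_1}\times\dots\times A_r^{n_r}$, then
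$$P(L_XA)=\prod_c\Big(n_0+\sum_in_iP(L_{X_c}A_i)\Big).$$
This agrees with the corresponding expression for $Y$ at all positive integers $n_i$, and hence as a polynomial over the field $\Q((t))$. By unique factorization there is a bijection $c\mapsto c'$ with $P(L_{X_c}A_i)=P(L_{Y_{c'}}A_i)$ for all $c$ and $i$.

There are only finitely many bijections, so one of them works for all small algebras at once. The matched components satisfy $(*)$, and so have the same complex homotopy type. Taking the product over the components gives (b). Theorem~\ref{theo:main} is proved. \qed

\section{Commutative $\ess$-algebras}\label{sec:ess}

For a commutative $\Q$-algebra $A$, the derived smash power $\bigwedge_XHA$ is equivalent to $H(\bigotimes_XA)$; see \cite{DT}. Theorem~\ref{theo:main} therefore applies to higher topological Hochschild homology.

\begin{cor}
If $\bigwedge_XR$ and $\bigwedge_YR$ have isomorphic homotopy groups for every commutative $\ess$-algebra $R$, then $X$ and $Y$ have the same complex homotopy type.
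\end{cor}

\begin{remark}
The algebra separating two given spaces is allowed to depend on them, and the proof gives no useful bound on its dimension. We do not know whether a single finite dimensional algebra separates all complex homotopy types. Characteristic zero is used throughout; for the stability question for $H\mathbf F_p$ raised in \cite{DT}, see \cite{St}.
\end{remark}

\end{document}
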